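\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Hn}{H^{\rm near}}
\newcommand{\Hm}{H^{\rm mid}}
\newcommand{\Hf}{H^{\rm far}}

\begin{document}
\allowdisplaybreaks

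\begin{abstract}
The largest part and the number of parts of a partition are the endpoints of a family of statistics, due to Haiman and to Loehr and Warrington, with one member for each direction. We determine the joint limiting distribution of this family. Distinct directions give independent Gumbel variables, with correlations only on the scale $n^{-1/6}$. Hence the logistic laws for the ranks of partitions and of unimodal sequences hold in every direction. For strongly unimodal sequences there is a phase transition from a logistic law to a normal law. Away from the endpoints the limit is the renormalized self-intersection local time of Brownian motion with parabolic drift, and we show that this random variable has exactly the Gumbel distribution.
\end{abstract}

\title[Ranks in every direction]{The asymptotic distribution of ranks in every direction for partitions and unimodal sequences}
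\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

Dyson's rank of a partition $\lambda$ is $\lambda_1-\ell(\lambda)$, the largest part minus the number of parts. Erd\H os and Lehner \cite{EL} proved that each of the two terms asymptotically follows the \emph{Gumbel distribution} $e^{-e^{-x}}$. Their difference follows the \emph{logistic distribution} $(1+e^{-x})^{-1}$; see \cite{DJR}, and \cite{DM} for a local version. Bringmann, Jennings-Shaffer, and Mahlburg \cite{BJM} found the same law for the rank of unimodal sequences, and further limit laws for such sequences were obtained in \cite{BB,HL}. In contrast, the rank of strongly unimodal sequences is asymptotically normal \cite{BJMR}.

All of these ranks measure a diagram along its axes, and the logistic law has been understood as an effect of extreme values. We show in this article that it is the boundary case of a law that holds in every direction, and that in all other directions it has a different cause.

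If $c$ is a cell in the Young diagram of $\lambda$, then its \emph{arm} $a(c)$ and \emph{leg} $l(c)$ count the cells to its right and below it, and its \emph{hook length} is $h(c):=a(c)+l(c)+1$. Set
\begin{equation*}
H_\theta(\lambda):=\left|\left\{c\in\lambda: l(c)=\lfloor\theta h(c)\rfloor\right\}\right|\quad(0\le\theta<1),\qquad H_1(\lambda):=\ell(\lambda).
\end{equation*}
Thus $H_\theta$ counts the hooks whose two ends line up in a prescribed direction. We have $H_0(\lambda)=\lambda_1$, and $H_\theta(\lambda)=\ell(\lambda)$ for $\theta$ close to $1$. Dyson's rank is $H_0-H_1$.

These statistics originate in Haiman's work on Hilbert schemes, where they give the dimensions of cells. Loehr and Warrington \cite{LW} proved bijectively that they all have the same distribution on the partitions of $n$. For example, on $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ the values of $H_0$ are $4,3,2,2,1$, and those of $H_{1/2}$ are $1,2,3,4,2$. Equidistribution does not determine the law of a difference $H_\theta-H_{\theta'}$, and we know of no earlier joint limit law other than for $H_0$ and $H_1$.

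We first describe the limiting object. Let $W$ be a two-sided standard Brownian motion, and put $X(t):=W(t)+\frac{t^2}2$. Let $L_R$ be the density of the occupation measure of $X$ on $[-R,R]$. The \emph{self-intersection local time} is
\[
\alpha_R:=\frac12\int_\R L_R(x)^2\,dx.
\]
We define $\alpha_R^-$ in the same way using the time interval $[-R,0]$.

\begin{theorem}\label{thm:BM}
The limits
\[
\cG:=\lim_{R\to\infty}\left(\alpha_R-\log\left(4R^3\right)\right),\qquad
\cG_-:=\lim_{R\to\infty}\left(\alpha_R^--\EE\alpha_R^-\right)
\]
exist in $L^1$, and $\cG$ has the Gumbel distribution.
\end{theorem}

Replacing $W$ by $W(\tau+\cdot)-W(\tau)$ in the definition of $\cG$ gives a stationary process $\cG(\tau)$. Our main result is the joint limit law of the $H_\theta$.

\begin{theorem}\label{thm:part}
Let $\lambda$ be a uniformly random partition of $n$, and set
\[
\beta:=\frac{\pi}{\sqrt{6n}},\qquad G_\theta:=\beta H_\theta(\lambda)-\log\frac1\beta.
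\]
The following hold as $n\to\infty$, in distribution and with all joint moments.
\begin{enumerate}
\item If $\theta_1,\dots,\theta_m\in[0,1]$ are distinct, then $G_{\theta_1},\dots,G_{\theta_m}$ converge to independent Gumbel variables. In particular, for $\theta\ne\theta'$,
\[
\lim_{n\to\infty}\frac1{p(n)}\left|\left\{\lambda\vdash n:\frac{H_\theta(\lambda)-H_{\theta'}(\lambda)}{\sqrt{6n}}\le x\right\}\right|=\frac1{1+e^{-\pi x}}.
\]
\item The same is true if the $\theta_j$ vary with $n$ in a compact subset of $(0,1)$, provided that $n^{\frac16}|\theta_j-\theta_k|\to\infty$ for $j\neq k$.
\item If $0<\theta<1$ and $\theta_j=\theta+(\tau_j+o(1))(\theta^2(1-\theta)^2\beta)^{\frac13}$ with $\tau_j\in\R$, then $(G_{\theta_j})_j$ converges to $(\cG(\tau_j))_j$.
\end{enumerate}
\end{theorem}

Taking $\tau_1=\tau_2$ in (3) shows that the exponent $\frac16$ is sharp. It also follows that the two classical laws can be seen in a single partition, by varying the direction.

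\begin{corollary}\label{cor:single}
Let $\delta>0$. All but $o(p(n))$ partitions of $n$ satisfy, for every $x\in\R$,
\begin{gather*}
\left|\operatorname{meas}\{\theta\in[0,1]:G_\theta\le x\}-e^{-e^{-x}}\right|<\delta,\\
\left|\operatorname{meas}\{\theta\in[0,1]:G_\theta-G_{1-\theta}\le x\}-\frac1{1+e^{-x}}\right|<\delta.
\end{gather*}
\end{corollary}

We next consider the set $\mathcal U(n)$ of \emph{unimodal sequences} with a marked peak,
\[
\sigma:\quad a_1\le\dots\le a_r\le\overline c\ge b_s\ge\dots\ge b_1,
\]
whose entries are positive integers with sum $n$. Let $\mathcal U^*(n)$ be the subset of \emph{strongly unimodal sequences}, in which all inequalities are strict, and let $u(n)$ and $u^*(n)$ be the cardinalities. For $0<\theta\le1$ we define the \emph{rank in direction $\theta$} by
\[
\rank_\theta(\sigma):=H_\theta(b_s,\dots,b_1)-H_\theta(a_r,\dots,a_1).
\]
The usual rank is $\rank_1(\sigma)=s-r$. The case $\theta=1$ of the next theorem is \cite[Theorem 1.1 (1) and Proposition 1.2 (1)]{BJM}.

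\begin{theorem}\label{thm:uni}
For every $0<\theta\le1$ we have
\[
\lim_{n\to\infty}\frac1{u(n)}\left|\left\{\sigma\in\mathcal U(n):\frac{\rank_\theta(\sigma)}{\sqrt{3n}}\le x\right\}\right|=\frac1{1+e^{-\pi x}}.
\]
Ranks in distinct directions are asymptotically independent, and all moments and absolute moments converge. In particular, for $k\geq1$ and with $B_{2k}$ the Bernoulli numbers,
\[
\sum_{\sigma\in\mathcal U(n)}\rank_\theta(\sigma)^{2k}\sim\left(2^{2k}-2\right)|B_{2k}|(3n)^ku(n).
\]
\end{theorem}

Our last theorem places the normal law of \cite{BJMR}, which concerns $\theta=1$, in one family with the logistic law.

\begin{theorem}\label{thm:strong}
Let $\sigma\in\mathcal U^*(n)$ be uniformly random, and let $n\to\infty$.
\begin{enumerate}
\item If $0<\theta<\frac13$, then
\[
\lim_{n\to\infty}\frac1{u^*(n)}\left|\left\{\sigma\in\mathcal U^*(n):\frac{\rank_\theta(\sigma)}{\sqrt{6n}}\le x\right\}\right|=\frac1{1+e^{-\pi(1-2\theta)x}}.
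\]
\item If $\theta=\frac13$, then $\rank_\theta(\sigma)/\sqrt{6n}$ converges in distribution to $\frac3\pi$ times the difference of two independent copies of $\cG_-$. This limit is not constant.
\item If $\frac13<\theta<1$, then $\rank_\theta(\sigma)/n^{\frac14}$ converges in distribution to a centered normal variable with positive variance.
\end{enumerate}
\end{theorem}

\begin{remark}
The boundary of a diagram, viewed along direction $\theta$, is a random walk, and $H_\theta$ counts pairs of visits to the same level. For rational slopes this point of view already underlies \cite{LW}. We show that the fluctuations come from about $n^{1/3}$ steps near the point where the limit shape is tangent to the given direction. For distinct parts there is no such point when $\theta>\frac13$, which accounts for the transition.
\end{remark}

\begin{remark}
The closest relative of Theorem \ref{thm:BM} that we know is the Gaussian identity of Gorin and Shkolnikov \cite{GS} for the area and the squared local time of a Brownian excursion; see also \cite{Har}. We have not identified the law of $\cG_-$, and we do not prove local limit theorems.
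\end{remark}

Section \ref{sec:prelim} collects probabilistic estimates, expresses $H_\theta$ through independent variables, and explains how to condition on the size. The main work is in Section \ref{sec:walk}, which ends with the proof of Theorem \ref{thm:BM}. Partitions, unimodal sequences, and strongly unimodal sequences are treated in Sections \ref{sec:part}, \ref{sec:uni}, and \ref{sec:strong}.

\section{Preliminary facts}\label{sec:prelim}

\subsection{Probabilistic results}
From now on $c$ denotes a positive constant that may change from line to line, and $g_V(x):=(2\pi V)^{-1/2}e^{-x^2/(2V)}$. Let $S$ be a sum of $u\ge1$ independent Bernoulli variables, with mean $\mu$ and variance $V$. Hoeffding's inequality \cite{Hoe} states that
\begin{equation}\label{eq:hoeff}
\PP(|S-\mu|\ge z)\le2e^{-2z^2/u}.
\end{equation}
If the parameters lie in a fixed compact subset of $(0,1)$, then uniformly for $s\in\Z$,
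\begin{equation}\label{eq:llt}
\PP(S=s)=g_V(s-\mu)+O\left(u^{-\frac34}e^{-c(s-\mu)^2/u}\right)\ll u^{-\frac12}e^{-c(s-\mu)^2/u}.
\end{equation}
Indeed, Platonov's local limit theorem (see \cite{Pit}) gives the error term $O(1/u)$. For the upper bound, split the sum into two halves. One of them deviates from its mean by at least $|s-\mu|/2$; apply \eqref{eq:hoeff} to this half and the local limit theorem to the other. The error term in \eqref{eq:llt} is the geometric mean of these two bounds.

\subsection{Partition statistics}
With $x=\theta/(1-\theta)$, the condition $l=\lfloor\theta h\rfloor$ reads $\frac l{a+1}\le x<\frac{l+1}a$. So $H_\theta$ is the statistic $h_x^+$ of \cite{LW}, applied to the conjugate partition. The main theorem of \cite{LW} is that
\begin{equation}\label{eq:LW}
\sum_\lambda\zeta^{H_\theta(\lambda)}q^{|\lambda|}=\prod_{k\ge1}\frac1{1-\zeta q^k}\qquad(0\le\theta\le1).
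\end{equation}

Let $\beta>0$ be small. Under $\PP$, let $\eps_k\in\{0,1\}$, $k\in\Z$, be independent, and set
\[
p_k:=\PP(\eps_k=1)=\frac1{1+e^{-\beta k}},\qquad S_{ij}:=\sum_{i<k<j}\eps_k.
\]
Let $\cB_m$ be the $\sigma$-algebra generated by the $\eps_k$ with $k\le m$. Let $k_-$ be the position of the first one, and $k_+$ that of the last zero. We use two standard encodings.

In the \emph{ordinary model}, each $i$ with $\eps_i=1$ gives a row of $\lambda$ whose length is the number of zeros after $i$. With the charge $Q:=\sum_{k\le0}\eps_k-\sum_{k>0}(1-\eps_k)$, the map $\eps\mapsto(\lambda,Q)$ is a bijection, and
\begin{gather}
\sum_{k\le0}|k|\eps_k+\sum_{k>0}k(1-\eps_k)=|\lambda|+\frac{Q(Q-1)}2,\label{eq:energy}\\
\lambda_1=1-Q-k_-,\qquad \ell(\lambda)=k_++Q.\label{eq:ends}
\end{gather}
Note that $\|Q\|_4\ll\beta^{-1/2}$. The cells correspond to the pairs $i<j$ with $\eps_i=1$ and $\eps_j=0$. Such a cell has hook length $j-i$ and leg $S_{ij}$.

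In the \emph{strict model}, $\lambda$ has the distinct parts $-i$, where $i<0$ and $\eps_i=1$. For $i<j\le0$, the cell in column $1-j$ of the row of length $-i$ has arm $j-i-1$ and leg $S_{ij}$.

In both models the probability of $\lambda$ is proportional to $e^{-\beta|\lambda|}$, and for $0<\theta<1$,
\begin{equation}\label{eq:H}
H_\theta(\lambda)=\sum_{i<j}I_{ij},\qquad I_{ij}:=\eps_i\,\omega_j\,\one\left[S_{ij}\in A_{j-i}\right],
\end{equation}
with the following notation.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccccc}
&\rho&A_h&\omega_j&\nu&w&\kappa\\\hline
\text{ordinary}&\theta&\{\lfloor\rho h\rfloor\}&1-\eps_j&1&1-\rho&1\\
\text{strict}&\frac\theta{1-\theta}&\{\lfloor\rho(h-1)\rfloor,\dots,\lfloor\rho h\rfloor\}&\one[j\le0]&1+\rho&1&\frac1{1-2\theta}
\end{array}
\]
Here $\sum_{h\le x}|A_h|=\nu x+O(1)$. If $\rho<1$, then every element of $A_h$ is within $2$ of $\rho h$, and $\kappa=\nu w/(1-\rho)$. We only use $\kappa$ in this case.

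In the ordinary model, \eqref{eq:LW} gives $\PP(H_\theta\le x)=\prod_{k>x}(1-e^{-\beta k})$ for $x\geq0$. Hence $\beta H_\theta-\log\frac1\beta$ converges to a Gumbel variable as $\beta\to0$, and its tails are uniformly $O(e^{-|x|})$. Its moments are therefore bounded, and with $\gamma$ denoting Euler's constant,
\begin{equation}\label{eq:mean}
\beta\,\EE H_\theta=\log\frac1\beta+\gamma+o(1).
\end{equation}

\subsection{Conditioning on the size}
Take $r\in\{1,2\}$ independent copies of one of the models, and let $N$ be the total size. Choose $\beta:=\pi\sqrt{r/(6n)}$ in the ordinary model and $\beta:=\pi\sqrt{r/(12n)}$ in the strict model. Then $\PP_n:=\PP(\,\cdot\mid N=n)$ gives the uniform distribution on $r$-tuples of total size $n$. We write $\EE_n$ for its expectation, while $\EE$ and all norms refer to $\PP$.

If $F(q)=\sum f_nq^n$ counts the $r$-tuples, then the classical asymptotic formula for these eta-quotients \cite{Ing} can be written as $f_n\sim F(e^{-\beta})e^{\beta n}\sqrt{\beta/(4\pi n)}$. Thus
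\begin{equation}\label{eq:N}
\PP(N=n)\asymp\beta^{\frac32}.
\end{equation}
We call an event \emph{negligible} if its probability is smaller than every power of $\beta$. It is then also negligible for $\PP_n$.

The conditioning method is due to Fristedt \cite{Fri}, and part (2) below is the analogue of his total variation criterion. Since $H_\theta$ depends on all of the variables, we also need part (1). A \emph{block} is an interval $J$ of $2b$ negative integers of size $O(1/\beta)$, with $b\asymp1/\beta$. In the first copy, pair the elements of $J$ by reflection in its midpoint. Let $\cF_J$ be generated by the $b$ sums $\eps_k+\eps_{k'}$ over these pairs, together with all remaining variables.

\begin{lemma}\label{lem:transfer}
Let $J$ be a block.
\begin{enumerate}
\item If $Y$ is $\cF_J$-measurable, then $\EE_n|Y|\ll\|Y\|_2$, and uniformly in $m$,
\[
\EE\left(Y\one[N=m+1]\right)-\EE\left(Y\one[N=m]\right)\ll\beta^3\|Y\|_2.
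\]
In particular, $\PP_n(\mathcal A)\ll\PP(\mathcal A)^{1/2}$ for $\mathcal A\in\cF_J$.
\item Suppose that $\mathcal W\subset\Z\setminus J$ and $\sum_{k\in\mathcal W}k^2e^{-\beta|k|}=o(\beta^{-3})$. Then the laws under $\PP$ and $\PP_n$ of the variables indexed by $\mathcal W$, in all copies, have total variation distance $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition on $\cF_J$. The pairs with sum $1$ are oriented independently, with probabilities bounded away from $0$ and $1$. Reversing the $u$-th pair from the middle changes $N$ by $\pm(2u-1)$. Each pair has sum $1$ with probability at least $c$. So the conditional characteristic function $\varphi$ of $N$ satisfies, for $|t|\le\pi$,
\[
\EE|\varphi(t)|^2\le\exp\Bigg(-c\sum_{u=1}^b\sin^2\frac{(2u-1)t}2\Bigg)\le\exp\left(-c\min\left(b^3t^2,b\right)\right).
\]
The last step is clear for $|t|\le1/b$, and otherwise follows because the sum equals $\frac b2-\frac{\sin(2bt)}{4\sin t}$. Let $\psi(m):=\PP(N=m\mid\cF_J)$. Fourier inversion and Minkowski's inequality give
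\begin{equation}\label{eq:psi}
\Big\|\sup_m\psi(m)\Big\|_2\ll\beta^{\frac32},\qquad\Big\|\sup_m|\psi(m+1)-\psi(m)|\Big\|_2\ll\beta^3.
\end{equation}
Now use the Cauchy--Schwarz inequality and \eqref{eq:N}.

(2) Resample the variables indexed by $\mathcal W$ independently, and let $N'$ be the new total size. The hypothesis and \eqref{eq:energy} give $\|N'-N\|_2=o(\beta^{-3/2})$. Moreover, $N'-N$ is determined by $\cF_J$ and the new variables. An event $\mathcal A$ depending only on the old variables in $\mathcal W$ is independent of $N'$. Thus by \eqref{eq:psi},
\[
\PP(\mathcal A,N=n)-\PP(\mathcal A)\PP(N=n)=\EE\left(\one_{\mathcal A}\left(\psi(n)-\psi(n+N-N')\right)\right)=o\big(\beta^{\frac32}\big),
\]
uniformly in $\mathcal A$. Divide by \eqref{eq:N}.
\end{proof}

\section{Self-intersections of the boundary}\label{sec:walk}

In this section we work either in the ordinary model, where $\rho$ may vary in a compact subset of $(0,1)$, or in the strict model with fixed $0<\rho\le\frac12$. The strict model with $\rho=\frac12$, that is $\theta=\frac13$, is called \emph{critical}.

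We subtract $k_0:=\beta^{-1}\log\frac\rho{1-\rho}$ from all indices, so that they run through a coset of $\Z$. The function $p_k$, now of a real variable, then has $p_0=\rho$. In the strict model $\omega_j=\one[j\le-k_0]$. Put
\[
v:=\rho(1-\rho),\qquad T:=\left(v\beta^2\right)^{-\frac13},\qquad X_\beta(t):=\frac1{\sqrt{vT}}\sum_{0<k\le tT}(\eps_k-\rho),
\]
where for $t<0$ the sum means $-\sum_{tT<k\le0}$. Since $p_k=\rho+v\beta k+O(\beta^2k^2)$, the invariance principle shows that $X_\beta$ converges in distribution to $X$, locally uniformly.

Write $H:=H_\theta$ and $Y_i:=\sum_{j>i}I_{ij}$. For large parameters $K$ and $R$, we split $H=\Hn+\Hm+\Hf$, where
\[
\Hn:=\sum_{-RT\le i<j\le RT}I_{ij},\qquad\Hf:=\sum_{|i|>K/\beta}Y_i.
\]

\begin{lemma}\label{lem:far}
Uniformly for sufficiently large $K$, we have $\beta\,\EE\Hf\ll e^{-K}$.
\end{lemma}

\begin{proof}
It suffices to show that $\EE Y_i\ll e^{-\beta|i|}$. For $i>K/\beta$ we have $\EE\omega_j\ll e^{-\beta i}$, and $\PP(S_{ij}\in A_{j-i})\ll e^{-c(j-i)}$ by \eqref{eq:hoeff}.

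For $i<-K/\beta$ we have $p_i\ll e^{-\beta|i|}$, so we need the expected number of $j$ with $S_{ij}\in A_{j-i}$ to be bounded. If $j\le1/\beta$, then the average of $p_k-\rho$ between $i$ and $j$ is at most $-c$, so these $j$ contribute $O(1)$ by \eqref{eq:hoeff}. Now stop at the first $j>1/\beta$ with $S_{ij}\in A_{j-i}$. A later such index $j'$ requires $|\sum_{j\le k<j'}(\eps_k-\rho)|\le4$, which has conditional probability $O(e^{-c(j'-j)})$.
\end{proof}

Each dyadic range between $T$ and $1/\beta$ contributes as much to the mean of $H$ as the fluctuations that we want to identify. The key point is that these contributions are concentrated, with summable errors.

\begin{lemma}\label{lem:mid}
For fixed $K$ and sufficiently large $R$, we have
\[
\limsup_{\beta\to0}\beta\left\|\Hm-\EE\Hm\right\|_1\ll_KR^{-\frac3{16}}.
\]
\end{lemma}

\begin{proof}
All constants may depend on $K$. By \eqref{eq:hoeff}, for a suitably large $K'$ the pairs with $|i|\le K/\beta$ and $j>K'/\beta$ have total expectation $O(e^{-c/\beta})$. We discard them, so that all indices below are $O(1/\beta)$ and \eqref{eq:llt} applies.

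The function $\Phi(x):=\int_0^x(p_k-\rho)\,dk$ has its minimum at $0$, and $\Phi''\asymp\beta$ in our range. Define the \emph{mirror point} $i^*$ by $\Phi(i^*)=\Phi(i)$, with $i$ and $i^*$ of opposite signs. The map $i\mapsto i^*$ is decreasing and bi-Lipschitz, and $i^*=-i+O(\beta i^2)$. The divided difference $(\Phi(j)-\Phi(i))/(j-i)$ vanishes at $j=i^*$, and its derivative in $j$ is $\asymp\beta$. Therefore
\begin{equation}\label{eq:drift}
\begin{gathered}
\EE S_{ij}-\rho(j-i)=\Phi(j)-\Phi(i)+O(1),\\
|\Phi(j)-\Phi(i)|\asymp\beta(j-i)|j-i^*|.
\end{gathered}
\end{equation}
Let $\chi_{ij}\ge I_{ij}$ be the indicator of $|S_{ij}-\rho(j-i)|\le5$. By \eqref{eq:llt},
\begin{equation}\label{eq:chi}
\EE\chi_{ij}\ll(j-i)^{-\frac12}\exp\left(-c\beta^2(j-i)(j-i^*)^2\right).
\end{equation}

We begin with the pairs $|i|\le RT<j$. Here $i^*=-i+o(T)$. Write $j=(R+x)T$ and $|i|=(R-y)T$, and separate the cases $i\ge0$ and $i<0$. Since $\beta T^{3/2}\asymp1$, we obtain
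\begin{multline*}
\limsup_{\beta\to0}\beta\sum_{|i|\le RT<j}\EE I_{ij}\\
\ll\iint_{x,y>0}\left(\frac{e^{-cR^2(x+y)}}{\sqrt{x+y}}+\frac{e^{-cR(x+y)^2}}{\sqrt R}\right)dx\,dy\ll R^{-\frac32}.
\end{multline*}

We divide the remaining $i$ into ranges $M<|i|\le\min(2M,K/\beta)$, where $M=2^eRT$ and $e\ge0$. Set
\[
d:=\beta M,\qquad\Lambda:=\beta^2M^3\asymp(2^eR)^3,\qquad\Delta:=M\Lambda^{-\frac14}.
\]
Then $d\ll1$ and $\Delta\gg\Lambda^{3/4}$. It suffices to show that in each range
\begin{equation}\label{eq:dyadic}
\beta\Big\|\sum_i(Y_i-\EE Y_i)\Big\|_1\ll\Lambda^{-\frac1{16}}.
\end{equation}

If $|i|\asymp M$, then one of $j-i$ and $|j-i^*|$ is $\gg M$. Hence \eqref{eq:chi} gives
\begin{equation}\label{eq:two}
\EE\chi_{ij}\ll\frac{e^{-cd^2(j-i)}}{\sqrt{j-i}}+\frac{e^{-c\beta^2M(j-i^*)^2}}{\sqrt M},\qquad\sum_{j>i}\EE\chi_{ij}\ll\frac1d.
\end{equation}
Accordingly, let $Y_i'$ be the part of $Y_i$ with $j\le i+\Delta$, and $Y_i''$ the part with $|j-i^*|\le\Delta$. The second part only occurs for $i<0$. By \eqref{eq:two}, the rest of $Y_i$ has expectation $O(d^{-1}e^{-c\sqrt\Lambda})$, which is admissible in \eqref{eq:dyadic}. For $j<j'$ we have $I_{ij}I_{ij'}\le\chi_{ij}\chi_{jj'}$, and the last two factors are independent. Applying \eqref{eq:two} twice, we find that
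\begin{equation}\label{eq:L2}
\|Y_i'\|_2+\|Y_i''\|_2\ll\frac1d.
\end{equation}
The $Y_i'$ are independent when their indices differ by more than $\Delta$. Thus
\[
\Var\sum_iY_i'\ll M\Delta d^{-2}=\beta^{-2}\Lambda^{-\frac14}.
\]

It remains to treat the $Y_i''$, which depend on long overlapping intervals. In the strict model, $Y_i''=0$ if $i^*>-k_0+\Delta$, and the $O(\Delta)$ indices with $|i^*+k_0|\le\Delta$ contribute $O(\Delta/d)=O(\beta^{-1}\Lambda^{-1/4})$ to the expectation. We omit these indices. In both models we then have $\EE\omega_j=w_*+O(\Lambda^{-1/4})$ for $|j-i^*|\le\Delta$, where $w_*$ depends only on $i$.

Let $m$ be an index within $1$ of $i^*-2\Delta$, and let $s:=\sum_{i<k\le m}\eps_k$. Then $\EE(Y_i''\mid\cB_m)=\eps_i\Psi(s)$, where
\[
\Psi(s):=\sum_{|j-i^*|\le\Delta}\EE\omega_j\sum_{x\in A_{j-i}}\PP(S_{mj}=x-s).
\]
We claim that $\Psi(s)$ is nearly constant. Precisely, with $d_*:=p_{i^*}-\rho\asymp d$,
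\begin{equation}\label{eq:renewal}
\left\|\Psi(s)-\frac{\nu w_*}{d_*}\right\|_2\ll\frac{\Lambda^{-\frac18}}d.
\end{equation}
Put $z_j:=\rho(j-i)-s-\EE S_{mj}$. For $|j-i^*|\le\Delta$ we have
\begin{equation}\label{eq:steps}
z_j-z_{j+1}=d_*\left(1+O\big(\Lambda^{-\frac14}\big)\right),\qquad\text{and so}\qquad\sum_j\frac{e^{-cz_j^2/\Delta}}{\sqrt\Delta}\ll\frac1d.
\end{equation}
Since $j-m\asymp\Delta$, it follows from \eqref{eq:llt} that $\Psi(s)\ll1/d$ for every $s$. By \eqref{eq:hoeff}, we may therefore assume in proving \eqref{eq:renewal} that
\[
|s-\EE s|\le M^{\frac12}\Lambda^{\frac18}=d\Delta\Lambda^{-\frac18}.
\]
Let $C$ be a large constant. If $|j-i^*|\ge C\Delta\Lambda^{-1/8}$, then \eqref{eq:drift} shows that $z_j$ has the sign of $i^*-j$ and that $z_j^2/\Delta\ge\Lambda^{1/2}$. For the other $j$ we have $\Var S_{mj}=V(1+O(\Lambda^{-1/8}))$, with $V\asymp\Delta$ independent of $j$. In either case \eqref{eq:llt} gives, for $x\in A_{j-i}$,
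\[
\EE\omega_j\,\PP(S_{mj}=x-s)=w_*g_V(z_j)+O\left(\Lambda^{-\frac18}\Delta^{-\frac12}e^{-cz_j^2/\Delta}\right).
\]
The errors sum to $O(\Lambda^{-1/8}/d)$. As $g_V(z_j)$ is unimodal in $j$, partial summation replaces the weights $|A_{j-i}|$ by $\nu$, with an error $O(\Delta^{-1/2})$. Finally, by \eqref{eq:steps}, comparison with $\int g_V=1$ gives $d_*\sum_jg_V(z_j)=1+O(\Lambda^{-1/4})$. This proves \eqref{eq:renewal}.

If $i+C\Delta\le i'<0$, then $(i')^*+\Delta\le m$. So $Y_{i'}''$ is $\cB_m$-measurable, and it is also independent of $\eps_i$. By \eqref{eq:L2} and \eqref{eq:renewal}, we get $\Cov(Y_i'',Y_{i'}'')\ll\Lambda^{-1/8}d^{-2}$. Using \eqref{eq:L2} for the closer pairs, we conclude that
\[
\Var\sum_iY_i''\ll\left(M^2\Lambda^{-\frac18}+M\Delta\right)d^{-2}\ll\beta^{-2}\Lambda^{-\frac18},
\]
and \eqref{eq:dyadic} follows.
\end{proof}

For $\eta>0$ and a path $x$, define
\[
\alpha_R^\eta(x):=\iint_{-R<s<t<R}g_\eta(x(t)-x(s))\,ds\,dt.
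\]
This is a continuous functional of $x$. By Plancherel's theorem, $\alpha_R^\eta(X)$ increases to $\alpha_R$ as $\eta\to0$. In the critical case we restrict the integral to $t<0$ and the sums below to $j\le0$, and we read $\alpha_R^-$ for $\alpha_R$.

\begin{lemma}\label{lem:near}
For fixed $R$, the variables $\beta\Hn$ are bounded in $L^2$. Moreover, $\beta\Hn-\kappa\alpha_R^\eta(X_\beta)$ tends to $0$ in probability as $\beta\to0$ and then $\eta\to0$.
\end{lemma}

\begin{proof}
All indices lie in $[-RT,RT]$, and constants may depend on $R$. Set
\[
\widetilde I_{ij}:=\eps_iw|A_{j-i}|\,g_{\eta vT}\left(S_{ij}-\rho(j-i)\right),\qquad D_{ij}:=I_{ij}-\widetilde I_{ij}.
\]
Once $\eta vT\ge1$, both $I_{ij}$ and $\widetilde I_{ij}$ are bounded by a function of $S_{ij}$ whose sum over $\Z$ is $O(1)$. Consider two pairs $(i,j)$ and $(i',j')$ with $j\le j'$, and let $m:=\max(j,i')$. Then $D_{ij}$ is $\cB_m$-measurable, and \eqref{eq:llt} gives
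\[
\EE|D_{ij}|\ll(j-i)^{-\frac12},\qquad\EE\left(|D_{i'j'}|\mid\cB_m\right)\ll(1+j'-m)^{-\frac12}.
\]
The same bounds hold for $I$ in place of $D$, and summing them gives $\|\Hn\|_2^2\ll T^3\asymp\beta^{-2}$. They also show that, for $\delta>0$, the terms with $j'-m\le\delta T$ contribute $O(\sqrt\delta\,T^3)$ to $\|\sum D_{ij}\|_2^2$.

Suppose that $j'-m>\delta T$. By \eqref{eq:llt}, the conditional point probabilities of $S_{i'j'}$ given $\cB_m$ are uniformly within $o(T^{-1/2})$ of a normal density $g$ with Lipschitz constant $O(1/(\delta T))$. Also $\EE\omega_{j'}=w+o(1)$. So the conditional expectations of $I_{i'j'}$ and $\widetilde I_{i'j'}$ both equal
\[
\eps_{i'}w|A_{j'-i'}|\,g(\rho(j'-i'))+O\left(\frac{\sqrt{\eta T}}{\delta T}\right)+o\big(T^{-\frac12}\big).
\]
Altogether $\limsup_{\beta\to0}\beta^2\|\sum D_{ij}\|_2^2\ll\sqrt\delta+\sqrt\eta/\delta$, which is $O(\eta^{1/6})$ for $\delta=\eta^{1/3}$.

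Now fix $\eta$. On any fixed square in the variables $(i/T,j/T)$ that lies above the diagonal, the average of $\eps_i|A_{j-i}|$ tends to $\rho\nu$ in probability. The paths $X_\beta$ are asymptotically equicontinuous. Hence
\[
\beta\sum_{i<j}\widetilde I_{ij}-\frac{\beta\rho\nu wT^2}{\sqrt{vT}}\,\alpha_R^\eta(X_\beta)\to0
\]
in probability. The coefficient is $\rho\nu w/v=\kappa$.
\end{proof}

In particular, $\beta\Hn$ converges in distribution to $\kappa\alpha_R$, jointly for finitely many $R$, and $\beta\,\EE\Hn\to\kappa\EE\alpha_R$. We now combine the three lemmas and condition on the size.

\begin{proposition}\label{prop:main}
Under $\PP$, and also under $\PP_n$, we have
\[
\beta(H-\EE H)-\kappa\left(\alpha_R^\eta(X_\beta)-\EE\alpha_R\right)\to0
\]
in probability as $\beta\to0$, then $\eta\to0$, and then $R\to\infty$. Furthermore, deleting the largest part changes $\beta H$ by $o(1)$ in probability.
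\end{proposition}

\begin{proof}
For $\PP$ the first claim follows from Lemmas \ref{lem:far}--\ref{lem:near}, by letting $K\to\infty$ last. For $\PP_n$ we apply the bound $\PP_n(\mathcal A)\ll\PP(\mathcal A)^{1/2}$ of Lemma \ref{lem:transfer} to each error separately.

The errors in Lemmas \ref{lem:mid} and \ref{lem:near} involve only indices $\ge-K/\beta$, so we use a block to the left of this point. The constant then depends on $K$, which is harmless since $K$ is still fixed. For $\Hf$, take disjoint blocks $J_1$ and $J_2$ that do not depend on $K$. They lie in $[-K/\beta,K/\beta]$ when $K$ is large. If $i,j\notin J$, then $I_{ij}$ is $\cF_J$-measurable. So the part of $\Hf$ with $j\notin J_1$ is $\cF_{J_1}$-measurable, and the rest is $\cF_{J_2}$-measurable. Markov's inequality now gives
\begin{equation}\label{eq:farn}
\PP_n\left(\beta\Hf>\xi\right)\ll\left(e^{-K}/\xi\right)^{\frac12}
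\end{equation}
uniformly in $K$, and the first claim follows.

Deleting the first row does not affect the arms and legs of the other cells, so it lowers $H$ by $Y_{k_-}$. Outside a negligible event we have $k_-<-K/\beta$, and hence $Y_{k_-}\le\Hf$. Apply Lemma \ref{lem:far} and \eqref{eq:farn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Let $Z$ be standard normal. Letting $\eta\to0$ in $\EE\alpha_R^\eta(X)$ and substituting $u=t-s$, we obtain
\[
\EE\alpha_R=\iint_{-R<s<t<R}g_{t-s}\left(\frac{t^2-s^2}2\right)ds\,dt=\int_0^{2R}\PP\left(|Z|<\sqrt u\left(R-\frac u2\right)\right)\frac{du}u.
\]
The range $u\ge1$ contributes $\log(2R)+o(1)$. The range $u\le1$ contributes $2\log R-\EE\log Z^2+o(1)$, and $\EE\log Z^2=-\gamma-\log2$. Thus
\begin{equation}\label{eq:Ealpha}
\EE\alpha_R=\log\left(4R^3\right)+\gamma+o(1).
\end{equation}

For fixed $K$, the sum $\Hn+\Hm$ does not depend on $R$. Hence Lemmas \ref{lem:mid} and \ref{lem:near} and Fatou's lemma give, for $R'>R$,
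\[
\left\|(\alpha_{R'}-\EE\alpha_{R'})-(\alpha_R-\EE\alpha_R)\right\|_1\ll R^{-\frac3{16}}.
\]
So $\cG$ exists, and the critical case shows in the same way that $\cG_-$ exists.

Finally, take the ordinary model. By Proposition \ref{prop:main}, \eqref{eq:mean}, and \eqref{eq:Ealpha}, the variable $\beta H_\theta-\log\frac1\beta$ converges in distribution to $\cG$. We saw in Section \ref{sec:prelim}, as a consequence of \eqref{eq:LW}, that its limit is a Gumbel variable.
\end{proof}

\section{Partitions}\label{sec:part}

We return to the original indices. For use in the next section, we prove Theorem \ref{thm:part} for $r\in\{1,2\}$ copies of the ordinary model, with the corresponding $\beta$, and we show that the limits for the two copies are independent.

\begin{proof}[Proof of Theorem \ref{thm:part}]
Fix $R$. Let $\mathcal W$ consist of the tails $|k|>\frac1{2\beta}\log\frac1\beta$, together with a window of length $O(T)$ around $k_0(\theta_j)$ for each $\theta_j\in(0,1)$. This set avoids some block and satisfies the hypothesis of Lemma \ref{lem:transfer} (2). We may therefore treat its variables as independent.

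In cases (1) and (2) the windows are eventually disjoint, because their centers have distance $\asymp|\theta_j-\theta_k|/\beta$ and $\beta T\asymp n^{-1/6}$. The associated paths $X_\beta$ thus converge to independent copies of $X$. By Proposition \ref{prop:main}, \eqref{eq:mean}, and \eqref{eq:Ealpha}, the corresponding $G_{\theta_j}$ converge to independent copies of $\cG$.

For the endpoints we use \eqref{eq:ends}. The charge is $\cF_J$-measurable, so $\beta\,\EE_n|Q|\to0$. With probability tending to one, $k_-$ and $k_+$ are determined by the left and right tails, respectively. Since
\begin{equation}\label{eq:edge}
\prod_{\beta k>x+\log\frac1\beta}\frac1{1+e^{-\beta k}}\to e^{-e^{-x}},
\end{equation}
the variables $G_0$ and $G_1$ converge to Gumbel variables that are independent of each other and of the windows.

In case (3) we have $\theta_j-\theta=(\tau_j+o(1))\sqrt{v/T}$, and so $k_0(\theta_j)-k_0(\theta)=(\tau_j+o(1))T$. The paths belonging to the $\theta_j$ then converge jointly to
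\[
X(\tau_j+t)-X(\tau_j)-\tau_jt=W(\tau_j+t)-W(\tau_j)+\frac{t^2}2,
\]
and Proposition \ref{prop:main} gives the limit $(\cG(\tau_j))_j$.

It remains to bound the moments. By \eqref{eq:LW}, each $G_\theta$ has the same law under $\PP_n$ as $G_0$. Fix a block $J$, and let $\mathcal A$ be the event that a one occurs to the left of $J$. Then $G_0\one_{\mathcal A}$ is $\cF_J$-measurable. Its moments are bounded under $\PP$, and hence under $\PP_n$ by Lemma \ref{lem:transfer} (1). The complement of $\mathcal A$ is negligible, and $\lambda_1\le n$. So all moments of $G_\theta$ are bounded, and the joint moments converge by H\"older's inequality and uniform integrability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Fix $x$, and let $Y:=\int_0^1\one[G_\theta\le x]\,d\theta$. Theorem \ref{thm:part} (1) and dominated convergence give $\EE_nY\to e^{-e^{-x}}$ and $\EE_nY^2\to e^{-2e^{-x}}$. Thus $Y\to e^{-e^{-x}}$ in probability. Monotonicity and the continuity of the limit make this uniform in $x$. The second claim follows in the same way, using the four directions $\theta$, $1-\theta$, $\theta'$, and $1-\theta'$.
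\end{proof}

\section{Unimodal sequences}\label{sec:uni}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Send $\sigma$ to the pair
\begin{equation}\label{eq:pair}
\lambda:=(a_r,\dots,a_1),\qquad\mu:=(c,b_s,\dots,b_1).
\end{equation}
This identifies $\mathcal U(n)$ with the pairs of partitions of total size $n$ that satisfy $\lambda_1\le\mu_1$. We therefore take two copies of the ordinary model, so that $\beta=\pi/\sqrt{3n}$, and condition $\PP_n$ on the event $G_0(\lambda)\le G_0(\mu)$. Its probability is at least $\frac12$.

By Section \ref{sec:part}, this event is asymptotically independent of the $G_\theta(\lambda)$ and $G_\theta(\mu)$ with $\theta>0$, which converge to independent Gumbel variables. Deleting the peak from $\mu$ changes $H_1$ by one, and Proposition \ref{prop:main} controls the change for $0<\theta<1$. Hence
\[
\beta\rank_\theta(\sigma)=G_\theta(\mu)-G_\theta(\lambda)+o(1)
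\]
in probability. The difference of two independent Gumbel variables is logistic, which proves the limit law and the independence.

The conditioning at most doubles the absolute moments of $G_\theta(\lambda)$, so these remain bounded. Reversing $\sigma$ shows that $(b_s,\dots,b_1)$ has the same law as $\lambda$. All moments of $\beta\rank_\theta$ are thus bounded, and so they converge, as do the absolute moments. The $2k$-th moment of the distribution $(1+e^{-\pi x})^{-1}$ is $(2^{2k}-2)|B_{2k}|$.
\end{proof}

\section{Strongly unimodal sequences}\label{sec:strong}

The map \eqref{eq:pair} identifies $\mathcal U^*(n)$ with the pairs of partitions into distinct parts that have total size $n$ and satisfy $\lambda_1<\mu_1$. We take two copies of the strict model, so that $\beta=\pi/\sqrt{6n}$.

\begin{proof}[Proof of Theorem \ref{thm:strong} {\rm(1)} and {\rm(2)}]
Here $\rho\le\frac12$. We apply Lemma \ref{lem:transfer} (2) to the left tail and the window around $k_0$, as in Section \ref{sec:part}. By \eqref{eq:edge}, the event $\lambda_1<\mu_1$ has probability tending to $\frac12$, and it is asymptotically independent of the paths $X_\beta$ in the two copies. The centering constants in Proposition \ref{prop:main} cancel in the difference. So $\beta\rank_\theta$ converges to $\kappa=(1-2\theta)^{-1}$ times the difference of two independent copies of $\cG$ if $\theta<\frac13$, and of $\cG_-$ if $\theta=\frac13$.

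To see that $\cG_-$ is not constant, let $\alpha'$ and $\alpha''$ be the self-intersection local times of $X$ on $[-R,-1]$ and $[-1,0]$. They are independent, and $\alpha_R^-\ge\alpha'+\alpha''$. The integral used for \eqref{eq:Ealpha} shows that $\EE(\alpha_R^--\alpha')$ is bounded, so $\alpha'-\EE\alpha_R^-$ is tight. If the range of $X$ on $[-1,0]$ has length at most $\delta$, which has positive probability for every $\delta>0$, then $\alpha''\ge\frac1{2\delta}$ by the Cauchy--Schwarz inequality. Thus $\cG_-$ is unbounded above.
\end{proof}

For $\theta>\frac13$ the walk has a drift everywhere, and only short hooks are counted.

\begin{proof}[Proof of Theorem \ref{thm:strong} {\rm(3)}]
Write $H:=H_\theta$. Since $\rho>\frac12\ge p_k$ for $k\le0$, \eqref{eq:hoeff} gives $\EE I_{i,i+h}\ll p_ie^{-ch}$. In particular, outside a negligible event all terms with $h>\log^2\beta$ vanish. Deleting the peak then changes $H$ by at most $\log^2\beta$. For fixed $h$, the $I_{i,i+h}$ are independent when their indices differ by at least $h$. Hence, for any set $\mathcal S$ of pairs,
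\begin{equation}\label{eq:short}
\Big\|\sum_{(i,j)\in\mathcal S}(I_{ij}-\EE I_{ij})\Big\|_2\ll\sum_{h\ge1}\Big(he^{-ch}\sum_{i<0,\ (i,i+h)\in\mathcal S}p_i\Big)^{\frac12}.
\end{equation}

Fix a small $\delta>0$, and let $J$ be a block of length $\delta/\beta+O(1)$ that ends at $-\lfloor1/\beta\rfloor$. In both copies, let $H^\delta$ be the part of \eqref{eq:H} with $[i,j]\cap J=\emptyset$, and put
\[
Z:=\sqrt\beta\left(H(\mu)-H(\lambda)\right),\qquad Z_\delta:=\sqrt\beta\left(H^\delta(\mu)-H^\delta(\lambda)\right).
\]
By \eqref{eq:short}, we have $\|Z-Z_\delta\|_2\ll\sqrt\delta+o(1)$. After removing the terms with $h>\log^2\beta$, this difference does not involve the block $J'$ of length about $1/\beta$ that ends at $-\lfloor3/\beta\rfloor$. Lemma \ref{lem:transfer} (1), applied with $J'$, shows that $Z-Z_\delta\to0$ in $\PP_n$-probability as $\beta\to0$ and then $\delta\to0$.

We claim that under $\PP$ the four variables
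\begin{equation}\label{eq:four}
Z_\delta,\qquad\beta^{\frac32}(N-n),\qquad\beta\lambda_1-\log\frac1\beta,\qquad\beta\mu_1-\log\frac1\beta
\end{equation}
converge jointly to independent limits, of which the first two are centered normal. Note that $\EE N=n+O(1/\beta)$ and $\Var N\asymp\beta^{-3}$. By \eqref{eq:short}, restricting the first two centered sums to $|i|\le K/\beta$ and $h\le K$ causes an $L^2$-error that tends to zero as $K\to\infty$. The restricted sums have bounded, $K$-dependent terms, multiplied by $\sqrt\beta$, and their covariances converge as Riemann sums. So they are asymptotically jointly normal by the central limit theorem for $K$-dependent arrays \cite{Ore}. They are uncorrelated, by the symmetry between the two copies. They are also independent of the variables to the left of $-K/\beta$, which determine $\lambda_1$ and $\mu_1$ outside a negligible event. Together with \eqref{eq:edge}, this proves the claim. The same argument shows that $s^2:=\lim\beta\Var H$ exists, and that the limiting variance of $Z_\delta$ tends to $2s^2$ as $\delta\to0$.

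Let $f$ be bounded and continuous, and set $Y:=f(Z_\delta)\one[\lambda_1<\mu_1]$. Up to a negligible event, $Y$ is $\cF_J$-measurable. By Lemma \ref{lem:transfer} (1), for fixed $\xi>0$,
\[
\beta^{-\frac32}\EE\left(Y\one[N=n]\right)=\frac1\xi\,\EE\left(Y\one\big[0\le\beta^{\frac32}(N-n)<\xi\big]\right)+O_\delta(\xi)+o(1).
\]
The same holds with $Y$ replaced by $1$. Let $\beta\to0$, using \eqref{eq:four}, then let $\xi\to0$, and divide the two results. It follows that, conditioned on $N=n$ and $\lambda_1<\mu_1$, the variable $Z_\delta$ has the same normal limit as under $\PP$. Letting $\delta\to0$, we find that $\sqrt\beta\rank_\theta$ is asymptotically normal with mean zero and variance $2s^2$.

Finally, we show that $s>0$. Let $m_h(x)$ be $x$ times the probability that a binomial variable with parameters $h-1$ and $x$ lies in $A_h$. Since $\ell(\lambda)=\sum_{k<0}\eps_k$, we have for $i+h\le0$
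\[
\Cov\left(I_{i,i+h},\ell(\lambda)\right)=p_i(1-p_i)m_h'(p_i)+O_h(\beta p_i).
\]
As $p_{i+1}-p_i\sim\beta p_i(1-p_i)$, summing over $i$ gives a Riemann sum for $\beta^{-1}\int_0^{1/2}m_h'(x)\,dx$. Using \eqref{eq:short} to control large $h$, we obtain
\[
\lim_{\beta\to0}\beta\Cov(H,\ell(\lambda))=\sum_{h\ge1}m_h\left(\tfrac12\right)\ge m_1\left(\tfrac12\right)=\tfrac12.
\]
Since $\beta\Var\ell(\lambda)\to\frac12$, the Cauchy--Schwarz inequality gives $s^2\ge\frac12$.
\end{proof}

\end{document}
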